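\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\KBR}{K_{\mathrm{BR}}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Arbitrarily large CO spaces which are not continuous images of compact ordered spaces\footnote{AMS Subject Classification: Primary 54G12. Secondary 06E05, 03E35, 03E45. Keywords: CO spaces, superatomic Boolean algebras, club guessing.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
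\maketitle

\begin{abstract}
\noindent
A compact space is CO if each of its closed subsets has a clopen copy in it. Bonnet and Rubin asked whether it is consistent that some CO space is not the sum of a space from their classification and a space of cardinality $\aleph_1$. We show that in $L$ there are $2^\lambda$ such spaces in every regular cardinality $\lambda\ge\aleph_2$ which is not weakly compact. Each is homeomorphic to all its closed subspaces of cardinality $\lambda$. Such spaces exist in every set-generic extension of $L$ and in every Prikry extension, and their existence is consistent with the Proper Forcing Axiom.
\end{abstract}

\section{Introduction}

All spaces in this work are Hausdorff. A compact space $X$ is a \emph{CO space} if each closed subset of $X$ has a homeomorphic copy which is clopen in $X$. It is an \emph{HCO space} if all its closed subspaces are CO. By an \emph{ordinal space} we mean a space which is empty or homeomorphic to a successor ordinal. Ordinal spaces are HCO.

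Bonnet and Rubin \cite{BR} determined all CO spaces which are continuous images of compact interval spaces. We denote this class by $\KBR$. By \cite[Theorem 1.1]{BR}, each member of $\KBR$ is a finite direct sum of spaces of three kinds: ordinal spaces, the one point compactification $X_{\aleph_1}$ of a discrete space of cardinality $\aleph_1$, and interval spaces $\kappa+1+\mu^*$ with $\kappa,\mu$ regular.

A CO space outside $\KBR$ was constructed from $\diamondsuit_{\aleph_1}$ by Bonnet and Shelah \cite{BS}. It is scattered, it has countably many isolated points, and it is homeomorphic to each of its uncountable closed subspaces. Roitman \cite{R} obtained a space with the last property from CH. These examples have cardinality $\aleph_1$. Question 1.3(b) of \cite{BR} asks whether there is, even consistently, a larger CO space which is not a direct sum of a member of $\KBR$ and a CO space of cardinality $\aleph_1$. This work gives a positive answer to the consistency question.

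The following terminology is used in the statements. A compact space of cardinality $\lambda$ is \emph{$\lambda$-minimal} if it is homeomorphic to each of its closed subspaces of cardinality $\lambda$. It is \emph{$\lambda$-exotic} if, in addition, it is not an ordinal space, while all its closed subspaces of smaller cardinality are ordinal spaces.

Let $\lambda$ be regular and uncountable, and let $S\subseteq\lambda$ consist of ordinals of cofinality $\omega$. The set $S$ is \emph{non-reflecting} if $S\cap\beta$ is non-stationary in $\beta$ for every $\beta<\lambda$ of uncountable cofinality. A \emph{ladder system} on $S$ assigns to each $\delta\in S$ a strictly increasing cofinal function $\eta_\delta:\omega\to\delta$. We write $\eta_\delta\subseteq^*C$ if $\eta_\delta(n)\in C$ for all but finitely many $n$. The system \emph{strongly guesses clubs} if for every club $C\subseteq\lambda$ there is a club $D\subseteq\lambda$ such that $\eta_\delta\subseteq^*C$ for all $\delta\in S\cap D$. Let $\SG(\lambda)$ be the statement that some non-reflecting stationary $S\subseteq\lambda$ carries a ladder system which strongly guesses clubs.

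\begin{theorem}\label{main}
Let $\lambda\ge\aleph_2$ be regular and assume $\SG(\lambda)$. Then there are $2^\lambda$ $\lambda$-exotic spaces, none of which is embeddable in another, such that each of them, $X$, has the following properties.
\begin{itemize}
\item[(1)] $X$ is a scattered HCO space.
\item[(2)] Every nonempty closed subset of $X$ is a retract of $X$.
\item[(3)] $X$ is not a direct sum of a member of $\KBR$ and a space of cardinality $<\lambda$. In particular, $X$ is not a continuous image of a compact interval space.
\end{itemize}
\end{theorem}

In Boolean terms, the clopen algebra of $X$ is superatomic and retractive, it is isomorphic to all its quotients of cardinality $\lambda$, each of its quotients is isomorphic to a factor, and it is not embeddable in an interval algebra.

The hypothesis holds in models of very different kinds.

\begin{theorem}\label{models}
{\rm(a)} If $V=L$, then $\SG(\lambda)$ holds for every regular $\lambda\ge\aleph_2$ which is not weakly compact.

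{\rm(b)} In every set-generic extension of $L$, $\SG(\lambda)$ holds for all sufficiently large successor cardinals $\lambda$.

{\rm(c)} After Prikry forcing at a measurable cardinal $\kappa$, $\SG(\kappa^+)$ holds.

{\rm(d)} Assume PFA. Let $\lambda\ge\aleph_2$ be regular, $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Then PFA and $\SG(\lambda)$ hold in a cardinal preserving generic extension.
\end{theorem}

If PFA is forced in the usual way over a model of GCH with a supercompact cardinal, then every regular $\lambda\ge\aleph_2$ meets the requirements of (d). So PFA does not imply that all CO spaces belong to $\KBR$, or even that all HCO spaces are ordinal spaces. By (b), neither statement can be obtained by set forcing over $L$.

In $L$ we find the exact set of cardinals for which exotic spaces exist.

\begin{theorem}\label{spectrum}
Assume $V=L$ and let $\lambda\ge\aleph_2$. There is a $\lambda$-exotic space iff $\lambda$ is regular and not weakly compact.
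\end{theorem}

It is remarked in \cite{BR} that the method of \cite{BS} is limited to $\aleph_1$. The last theorem, which is proved in ZFC, gives a reason. The natural higher analogue of that space, with $\kappa>\aleph_0$ isolated points and cardinality $\kappa^+$, does not exist.

\begin{theorem}\label{width}
Let $\lambda$ be regular and uncountable, and let $X$ be a scattered $\lambda$-minimal CO space. Then the number of isolated points of $X$ is either $\aleph_0$ or $\lambda$.
\end{theorem}

Our examples use hypotheses beyond ZFC. So we do not settle the following question, which is Question 1.3(c) of \cite{BR}.

\begin{question}
Does ZFC prove that there is a CO space outside $\KBR$?
\end{question}

\noindent{\bf The main steps in the proofs.}

In Section 2 we split each $\delta\in S$ into two points, according to the parity of the intervals of its ladder. The resulting space $X_S$ remembers $S$ modulo the club filter. If $S$ is non-reflecting, then the bounded closed parts of $X_S$ are ordinal spaces.

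Section 3 contains the main argument. A large closed set $F$ determines a club which cuts both $F$ and $X_S$ into ordinal spaces of equal ranks. Strong guessing lets us choose the club so that the ladders of its members eventually run inside it. Then \emph{any} choice of homeomorphisms between corresponding pieces extends to a homeomorphism between $X_S$ and $F$. So no closed sets or homeomorphisms have to be predicted in the construction.

Theorem \ref{models} is proved in Section 4. Section 5 contains the non-existence results.

The space $X_S$ is a resolution in the sense of Fedorchuk. Splitting points along ladders is a familiar way of building perfect preimages of $\omega_1$, and strong club guessing was used for a different topological problem in \cite{HI}. The stationary set invariant is standard; compare \cite[Section 5]{BR}. Lemma \ref{self} is an instance of Shelah's technique of iterated club shrinking; see \cite{GS}. The sources of the set theoretic arguments are given in Section 4.

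\section{Splitting an ordinal along a ladder system}

For a compact space $F$ let $\Is(F)$ be the set of its isolated points and $D_\alpha(F)$ its $\alpha$-th Cantor--Bendixson derivative. If $F$ is scattered and $x\in F$, then $\rk^F(x)$ is the largest $\alpha$ such that $x\in D_\alpha(F)$. We use the following classical facts.
\begin{itemize}
\item[(F1)] Closed subspaces and finite direct sums of ordinal spaces are ordinal spaces. A nonempty closed subset of an ordinal space is a retract of it.
\item[(F2)] If $F$ is an ordinal space, $\rho>0$ and $D_\rho(F)$ is a singleton, then $F\cong\omega^\rho+1$.
\item[(F3)] If $f:F\to G$ is a continuous surjection of compact spaces, then $D_\alpha(G)\subseteq f[D_\alpha(F)]$ for every $\alpha$.
\end{itemize}

Fix a regular uncountable $\lambda$, a set $S\subseteq\lambda$ of ordinals of cofinality $\omega$, and a ladder system on $S$. We allow $-1$ as the left endpoint of an interval of ordinals.

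\begin{defn}
(a) For $\delta\in S$ set $\eta_\delta(-1)=-1$. For $i\in\{0,1\}$ define
$$A^i_\delta=\bigcup\{(\eta_\delta(n-1),\eta_\delta(n)]\mid n\in\omega,\ n\equiv i \ (\mathrm{mod}\ 2)\}.$$
So $\{A^0_\delta,A^1_\delta\}$ is a partition of $\delta$ into two open unbounded sets.

(b) The universe of $X=X_S$ is $((\lambda+1)\times\{0\})\cup(S\times\{1\})$. Let $\pi:X\to\lambda+1$ be the first projection, and write $X(\alpha,\beta]$ for $\pi^{-1}[(\alpha,\beta]]$.

(c) If $\delta\notin S$, then the basic neighborhoods of $\langle\delta,0\rangle$ are the sets $X(\alpha,\delta]$, where $-1\le\alpha<\delta$. If $\delta\in S$, then the basic neighborhoods of $\langle\delta,i\rangle$ are the sets
$$B(\delta,i,\alpha)=\{\langle\delta,i\rangle\}\cup\pi^{-1}[A^i_\delta\cap(\alpha,\delta)],\qquad -1\le\alpha<\delta.$$
\end{defn}

Note that $X_\emptyset\cong\lambda+1$.

\begin{prop}\label{basic}
{\rm(a)} $X$ is compact, Hausdorff and scattered, $|X|=\lambda$, and $\pi$ is continuous.

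{\rm(b)} If $F\subseteq X$ is closed and $x\in F$, then $\rk^F(x)\le\pi(x)$.

{\rm(c)} Let $F\subseteq X$ be closed. Suppose that $\beta<\lambda$, $\beta=\omega^\beta$ and $\pi[F]\cap\beta$ has order type $\beta$. Then there is $x\in F$ such that $\pi(x)=\beta$ and $\rk^F(x)=\beta$.
\end{prop}

\begin{proof}
(a) The $\pi$-preimage of an open set contains a basic neighborhood of each of its points. It follows that the basic neighborhoods are open and that $\pi$ is continuous. Points with different projections are separated by $\pi$. The two points over $\delta\in S$ are separated by the partition
$$X(\alpha,\delta]=B(\delta,0,\alpha)\cup B(\delta,1,\alpha).$$
Every open set containing $\pi^{-1}(\delta)$ contains some $X(\alpha,\delta]$. So by induction on $\delta\le\lambda$, each $X(-1,\delta]$ is compact.

All points of a basic neighborhood of $x$, other than $x$, have projection less than $\pi(x)$. Hence in any nonempty subset of $X$ a point with the least projection is isolated. The same observation gives (b), by induction on $\pi(x)$.

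(c) The compact set $F\cap X(-1,\beta]$ is mapped by $\pi$ onto a closed set of ordinals of order type $\beta+1=\omega^\beta+1$. By (F3) it contains a point of rank at least $\beta$. Now use (b).
\end{proof}

\begin{prop}\label{invariant}
Let $T\subseteq\lambda$ be another set of ordinals of cofinality $\omega$, equipped with a ladder system. If $X_S\cong X_T$, then $S\mathbin{\triangle}T$ is non-stationary.
\end{prop}

\begin{proof}
Let $h:X_S\to X_T$ be a homeomorphism. In both spaces $\langle\lambda,0\rangle$ is the only point with no neighborhood of cardinality $<\lambda$. So $h$ fixes it. Since $\lambda$ is regular, there is a club of limit ordinals $\delta$ such that $h$ maps the set $\pi^{-1}[[0,\delta)]$ of $X_S$ onto the corresponding set of $X_T$. In each space the boundary of this set is $\pi^{-1}(\delta)$. So the two fibers over $\delta$ have the same cardinality. That is, $\delta\in S$ iff $\delta\in T$.
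\end{proof}

\begin{lemma}\label{bounded}
If $S$ is non-reflecting, then $X(-1,\beta]$ is an ordinal space for every $\beta<\lambda$.
\end{lemma}

\begin{proof}
The proof is by induction on $\beta$. If $\beta$ is $0$ or a successor, we only add an isolated point. So let $\beta$ be a limit. By the induction hypothesis and (F1), $X(\alpha,\gamma]$ is an ordinal space whenever $\alpha<\gamma<\beta$.

{\bf Case 1} $\beta\in S$. Each of the clopen sets $B(\beta,i,-1)$ is the one point compactification of a direct sum of $\omega$ ordinal spaces. Placing the summands one after the other, we see that it is an ordinal space. Now apply (F1).

{\bf Case 2} $\beta\notin S$. Let $\nu=\cf(\beta)$. There is an increasing continuous sequence $\langle\beta_j\mid j\le\nu\rangle$ such that $\beta_\nu=\beta$ and no $\beta_j$ belongs to $S$. For $\nu=\omega$ use successor ordinals, and for $\nu>\omega$ use non-reflection. The space $X(-1,\beta]$ is partitioned into the clopen ordinal spaces $X(-1,\beta_0]$ and $X(\beta_j,\beta_{j+1}]$, and the singletons $\pi^{-1}(\beta_j)$ for limit $j\le\nu$.

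Give each piece a well ordering which induces its topology, and arrange the pieces in the order of their projections. This well orders $X(-1,\beta]$. The clopen pieces are clopen intervals of the ordering. For limit $j$, the sets $X(\beta_k,\beta_j]$, $k<j$, form a neighborhood base at $\langle\beta_j,0\rangle$ both in $X$ and in the order topology. So the two topologies coincide.
\end{proof}

\section{The large closed subspaces of $X_S$}

In this section $\lambda\ge\aleph_2$ is regular, $S$ is non-reflecting, and the ladder system on $S$ strongly guesses clubs. Again $X=X_S$.

\begin{defn}
(a) A club $E\subseteq\lambda$ is \emph{self-guessed} if $\eta_\delta\subseteq^*E$ for every $\delta\in S\cap E$.

(b) For a club $E$ let $E'$ be the set of its limit points, including $\lambda$. An \emph{$E$-block} is a set $X(\alpha,\beta]$, where $\beta\in E-E'$ and $\alpha=\max((E\cap\beta)\cup\{-1\})$.
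\end{defn}

The $E$-blocks are clopen, and they form a partition of $X-\pi^{-1}[E']$. If $E$ is self-guessed, then $S\cap E\subseteq E'$. So in that case the right endpoint of a block does not belong to $S$.

\begin{lemma}\label{self}
Every club $C\subseteq\lambda$ contains a self-guessed club.
\end{lemma}

\begin{proof}
Define a decreasing sequence of clubs $C_i$, $i\le\omega_1$. Let $C_0=C$. Choose $C_{i+1}\subseteq C_i$ such that $\eta_\delta\subseteq^*C_i$ for every $\delta\in S\cap C_{i+1}$. At limit stages take intersections. Since $\lambda>\aleph_1$, $E=C_{\omega_1}$ is a club.

Let $\delta\in S\cap E$. For every $i<\omega_1$ there is $n_i$ such that $\eta_\delta(m)\in C_i$ for all $m\ge n_i$. Some value $n$ is taken by $n_i$ for cofinally many $i$. Since the $C_i$ decrease, $\eta_\delta(m)\in E$ for all $m\ge n$.
\end{proof}

\begin{lemma}\label{glue}
Let $E$ be a self-guessed club.

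{\rm(a)} A closed set which meets every $E$-block contains $\pi^{-1}[E']$.

{\rm(b)} Suppose that $g:X\to X$ is the identity on $\pi^{-1}[E']$, and that it maps every $E$-block continuously into itself. Then $g$ is continuous.
\end{lemma}

\begin{proof}
Call a set \emph{saturated} if it contains every $E$-block which it meets. If $\alpha<\beta$ belong to $E\cup\{\lambda\}$, then $X(\alpha,\beta]$ is saturated and contains a block.

We claim that each $x$ with $\delta=\pi(x)\in E'$ has a neighborhood base consisting of saturated sets, each of which contains a block. If $\delta\notin S$, take the sets $X(\alpha,\delta]$ with $\alpha\in E\cap\delta$. Suppose that $\delta\in S$ and $x=\langle\delta,i\rangle$. Take the sets $B(\delta,i,\eta_\delta(n))$, where $n$ is so large that $\eta_\delta(m)\in E$ for all $m\ge n$. Such a set is the union of $\{x\}$ and infinitely many sets $X(\eta_\delta(m),\eta_\delta(m+1)]$ with endpoints in $E$. The claim is proved.

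Part (a) follows at once. As for (b), $g$ maps every saturated set into itself, so it is continuous at the points of $\pi^{-1}[E']$. It is continuous at the remaining points because the blocks are open.
\end{proof}

\begin{theorem}\label{large}
Let $F\subseteq X$ be closed and $|F|=\lambda$. Then $F\cong X$, and $F$ is a retract of $X$.
\end{theorem}

\begin{proof}
The set $\pi[F]\cap\lambda$ has order type $\lambda$. So
$$C=\{\beta<\lambda\mid \beta=\omega^\beta \text{ and } \pi[F]\cap\beta \text{ has order type }\beta\}$$
contains a club. By Lemma \ref{self} there is a self-guessed club $E\subseteq C$.

Let $I=X(\alpha,\beta]$ be an $E$-block. Then $\beta\notin S$, so $\langle\beta,0\rangle$ is the only point over $\beta$. By Proposition \ref{basic}(b),(c), this point belongs to $F$ and has rank $\beta$ both in $F$ and in $X$, while all other points of $I$ have smaller rank. Since $I$ is clopen,
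$$D_\beta(I)=D_\beta(F\cap I)=\{\langle\beta,0\rangle\}.$$
By Lemma \ref{bounded} and (F1), both $I$ and $F\cap I$ are ordinal spaces. So by (F2) there is a homeomorphism $h_I:I\to F\cap I$.

Let $h$ be the union of all the $h_I$ and the identity on $\pi^{-1}[E']$. By Lemma \ref{glue}(a), $h$ is a bijection from $X$ onto $F$. By Lemma \ref{glue}(b) it is continuous. Since $X$ is compact, $h$ is a homeomorphism.

If we use retractions of $I$ onto $F\cap I$ in place of the $h_I$, the same argument gives a retraction of $X$ onto $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and its ladder system witness $\SG(\lambda)$, and let $X=X_S$. By Theorem \ref{large}, $X$ is $\lambda$-minimal.

Let $F\subseteq X$ be closed and nonempty, with $|F|<\lambda$. For some $\beta<\lambda$,
$$F\subseteq X(-1,\beta]\cup\{\langle\lambda,0\rangle\}.$$
By Lemma \ref{bounded}, $F$ is an ordinal space, say $F\cong\gamma+1$ with $\gamma<\lambda$. It is a retract of $X$. Indeed, the clopen set $X(-1,\beta]$ can be mapped continuously into $F$ so as to fix its points which lie in $F$. The rest of $X$ can be sent to one point of $F$, which we take to be $\langle\lambda,0\rangle$ if that point is in $F$. Together with Theorem \ref{large}, this proves (2).

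Choose $\rho=\omega^\rho$ with $\gamma<\rho<\lambda$. The clopen set $X(-1,\rho]$ is an ordinal space, and by Proposition \ref{basic}(c) it has a point of rank $\rho$. So it contains a clopen copy of $\gamma+1$. Thus $X$ is CO. Every closed subspace of $X$ is an ordinal space or a copy of $X$, so (1) holds.

Since $S$ is stationary, Proposition \ref{invariant} gives $X\not\cong X_\emptyset\cong\lambda+1$. By minimality,
\begin{itemize}
\item[$(*)$] $X$ contains no copy of $\lambda+1$.
\end{itemize}
So $X$ is not an ordinal space, and hence it is $\lambda$-exotic. Suppose that $X$ is a direct sum of some $Y\in\KBR$ and a space of cardinality $<\lambda$. Then one of the finitely many summands of $Y$ has cardinality $\lambda$. As $\lambda>\aleph_1$, this summand is an ordinal space or a space $\kappa+1+\mu^*$. Either one contains a copy of $\lambda+1$, contradicting $(*)$. This proves (3).

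Finally, by Solovay's theorem, $S$ has a partition into stationary sets $S_\xi$, $\xi<\lambda$. For nonempty $a\subseteq\lambda$ let $T_a=\bigcup_{\xi\in a}S_\xi$. With the restricted ladder system, $T_a$ witnesses $\SG(\lambda)$. So all of the above applies to $X_{T_a}$. If $X_{T_a}$ is embeddable in $X_{T_b}$, then by minimality they are homeomorphic, and Proposition \ref{invariant} gives $a=b$.
\end{proof}

\section{Models in which the ladder systems exist}

In this section we prove Theorem \ref{models}.

\medskip\noindent{\bf 1. The constructible universe and its set-generic extensions.}

\smallskip\noindent
We quote two results. The first is due to Jensen \cite{J} (see also \cite[Chapter VI]{EM}), and the second to Ishiu \cite{I}.

\begin{theorem}\label{quoted}
Assume $V=L$, and let $\lambda$ be regular and uncountable.

{\rm(a)} If $\lambda$ is not weakly compact, then there is a non-reflecting stationary subset of $\lambda$ consisting of ordinals of cofinality $\omega$.

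{\rm(b)} If $\lambda$ is not ineffable, then there are unbounded sets $C_\delta\subseteq\delta$, for limit $\delta<\lambda$, with the following property. For every club $C\subseteq\lambda$ there is a club of $\delta$'s such that a final segment of $C_\delta$ is contained in $C$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{models}(a) and (b)]
(a) Ineffable cardinals are weakly compact, so both parts of Theorem \ref{quoted} apply. Take $S$ from the first part, and for $\delta\in S$ let $\eta_\delta$ enumerate a cofinal subset of $C_\delta$ of order type $\omega$.

(b) Let $P\in L$ be an infinite forcing notion, and let $\lambda>|P|^+$ be a successor cardinal. Take a witness for $\SG(\lambda)$ in $L$. In an extension by $P$, $\lambda$ is regular and at least $\aleph_2$, and every club of $\lambda$ contains a club from $L$. So $S$ remains stationary and the ladder system still strongly guesses clubs. The clubs which witness non-reflection remain clubs.
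\end{proof}

\noindent{\bf 2. Prikry extensions.}

\smallskip\noindent
The guessing of old clubs by a singularizing sequence is a known phenomenon; see \cite{DS}.

\begin{proof}[Proof of Theorem \ref{models}(c)]
In the ground model $V$ let $\lambda=\kappa^+$ and $S=\{\delta<\lambda\mid\cf(\delta)=\kappa\}$. For $\delta\in S$ fix an increasing continuous cofinal $f_\delta:\kappa\to\delta$. Let $\langle\kappa_n\mid n\in\omega\rangle$ be a Prikry sequence for a normal measure on $\kappa$, and set $\eta_\delta(n)=f_\delta(\kappa_n)$. This is a ladder system on $S$.

Prikry forcing is $\lambda$-c.c., so every club of $\lambda$ contains a club $C\in V$. In particular, $S$ remains stationary. If $\delta\in S$ is a limit point of $C$, then $f_\delta^{-1}[C]$ is a club of $\kappa$ which belongs to $V$. It contains all but finitely many $\kappa_n$, so $\eta_\delta\subseteq^*C$.

Finally, in $V$ every limit $\beta<\lambda$ has a club consisting of ordinals of cofinality less than $\kappa$. So $S$ is non-reflecting.
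\end{proof}

\noindent{\bf 3. Forcing $\SG(\lambda)$.}

\smallskip\noindent
Let $\lambda\ge\aleph_2$ be regular, $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. The forcing below combines the usual forcing for a non-reflecting stationary set with a club shooting iteration of the kind used by Foreman and Komj\'ath \cite{FK}.

We define an iteration $\langle P_\xi,\dot Q_\xi\mid\xi<\lambda^+\rangle$ with supports of size $<\lambda$, and set $P=P_{\lambda^+}$.

A condition in $Q_0$ is a triple $\langle\gamma,s,\vec\eta\,\rangle$. Here $\gamma<\lambda$, $s\subseteq\gamma+1$ is a non-reflecting set of ordinals of cofinality $\omega$, and $\vec\eta$ is a ladder system on $s$. The ordering is end extension. So $Q_0$ adds a set $S\subseteq\lambda$ with a ladder system.

For $\xi>0$ we are given a $P_\xi$-name $\dot C_\xi$ for a club of $\lambda$. The conditions of $Q_\xi$ are the closed bounded sets $c\subseteq\lambda$ such that $\eta_\delta\subseteq^*C_\xi$ for every $\delta\in c\cap S$. Again the ordering is end extension. The choice of the $\dot C_\xi$ is described below.

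\begin{defn}
A condition $p$ is \emph{flat of height $\gamma$} if $p(0)=\langle\gamma,s_p,\vec\eta\,\rangle$ with $\gamma\notin s_p$, and for every nonzero $\xi\in\supp(p)$, $p(\xi)$ is the canonical name of a closed set with maximum $\gamma$.
\end{defn}

\begin{lemma}\label{flat}
Let $0<\xi\le\lambda^+$.

{\rm(a)} Let $\mathcal A\subseteq P_\xi$ be a directed family of fewer than $\lambda$ flat conditions, whose heights have no maximum and have supremum $\gamma$. If $\cf(\gamma)>\omega$, assume that $\bigcup_{p\in\mathcal A}s_p$ is non-stationary in $\gamma$. Then $\mathcal A$ has a flat lower bound of height $\gamma$.

{\rm(b)} Every condition of $P_\xi$ has flat extensions of arbitrarily large height, and $P_\xi$ adds no sequences of ordinals of length $<\lambda$.
\end{lemma}

\begin{proof}
(a) Let $q(0)$ have first entry $\gamma$, and let its other entries be the unions of the corresponding entries of the $p(0)$, $p\in\mathcal A$. By the assumption, $q(0)\in Q_0$. For any other $\zeta$ in the union of the supports, the sets $p(\zeta)$ end extend one another and their maxima are cofinal in $\gamma$. Let $q(\zeta)$ be their union together with $\gamma$. Since $\gamma\notin s_q$, induction on $\zeta$ shows that $q\res\zeta$ is a condition below every $p\res\zeta$, and that it forces $q(\zeta)\in\dot Q_\zeta$.

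(b) Note that (a) applies to a decreasing sequence of flat conditions, of limit length $<\lambda$, whose heights are strictly increasing and continuous. For the heights then form a club which is disjoint from all the $s_p$. So the first assertion of (b) implies the second.

We prove the first assertion by induction on $\xi$. It is clear for $\xi=1$. Let $p\in P_{\xi+1}$. Extend $p\res\xi$ to decide that $p(\xi)$ is some $c\in V$, and then to a flat $q$ of arbitrarily large height $\gamma>\sup c$. Then $q$ followed by $c\cup\{\gamma\}$ is as required.

Let $\xi$ be a limit and $p\in P_\xi$. If $\cf(\xi)\ge\lambda$, then $\supp(p)$ is bounded and the induction hypothesis applies. Otherwise let $\langle\xi_i\mid i\le\cf(\xi)\rangle$ be increasing and continuous, with $\xi_0>0$ and last term $\xi$. Choose decreasing flat conditions $q_i\in P_{\xi_i}$ with $q_i\le p\res\xi_i$, whose heights are large, strictly increasing and continuous. At successor steps apply the induction hypothesis to $q_i$ followed by $p\res[\xi_i,\xi_{i+1})$. At limit steps use (a). The last $q_i$ is as required.
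\end{proof}

For $\xi<\lambda^+$ there are at most $\lambda$ flat conditions in $P_\xi$. Two flat conditions which agree on the intersection of their supports are compatible. So by the $\Delta$-system lemma $P$ is $\lambda^+$-c.c. By Lemma \ref{flat}(b) it therefore preserves cardinals and cofinalities. Since $2^\lambda=\lambda^+$, the usual bookkeeping lets us choose the names so that every club of $\lambda$ in the final model is some $C_\xi$.

\begin{prop}\label{forces}
$P$ forces $\SG(\lambda)$.
\end{prop}

\begin{proof}
The set $S$ is non-reflecting, since its initial segments come from conditions. By the proof of Lemma \ref{flat}(b), the generic set added by $Q_\xi$ is a club. It witnesses strong guessing for $C_\xi$.

It remains to show that $S$ is stationary. Let $p_0$ be flat and force that $\dot D$ is a club. Choose decreasing flat conditions $p_n$, with heights $\gamma_n$, and ordinals $\beta_n\in(\gamma_n,\gamma_{n+1})$ such that
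$$p_{n+1}\Vdash \beta_n\in\dot D\cap\bigcap\{\dot C_\xi\mid 0\ne\xi\in\supp(p_n)\}.$$
This is possible because fewer than $\lambda$ clubs are intersected. Let $\delta=\sup_n\gamma_n$. Define $q$ as in Lemma \ref{flat}(a), except that $\delta$ is put into $s_q$, with the ladder $\eta_\delta(n)=\beta_n$.

We check by induction on $\xi$ that $q\res\xi$ is a condition. Let $0\ne\xi\in\supp(p_m)$. As $\dot C_\xi$ is a $P_\xi$-name, $q\res\xi$ forces $\beta_n\in\dot C_\xi$ for all $n\ge m$. So it forces $q(\xi)\in\dot Q_\xi$. Thus $q$ is a condition, and it forces $\delta\in\dot S\cap\dot D$.
\end{proof}

\noindent{\bf 4. Preservation of PFA.}

\smallskip\noindent
The argument adapts the proof, due to Beaudoin \cite{Be} and to Magidor, that PFA is consistent with a non-reflecting stationary set. We use the following standard consequence of PFA, due to Woodin \cite{W}; see also \cite[Section 4]{VW}.
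\begin{itemize}
\item[(W)] Let $T$ be proper, $t\in T$, $\chi$ a sufficiently large regular cardinal and $a\in H(\chi)$. Then there are $M\prec H(\chi)$ of cardinality $\aleph_1$ with $\omega_1\cup\{T,t,a\}\subseteq M$, and a filter $H$ on $T\cap M$ which contains $t$ and meets every dense subset of $T$ belonging to $M$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{models}(d)]
By Proposition \ref{forces}, it suffices to show that $P$ preserves PFA. Let $p_0\in P$, let $\dot Q$ name a proper forcing, and let $\dot D_i$, $i<\omega_1$, name dense subsets of $\dot Q$. We find $q\le p_0$ which forces that some filter meets all the $\dot D_i$.

In the extension by $P*\dot Q$, let $R$ consist of the countable closed sets of ordinals which have a maximum and are contained in $\lambda-S$, ordered by end extension. Set $T=P*\dot Q*\dot R$.

{\bf Claim} $T$ is proper.

Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing the relevant objects. Let $\langle p,\dot q,\dot r\rangle\in T\cap N$ and $\delta=\sup(N\cap\lambda)$. Choose a decreasing sequence of flat conditions in $N$, below $p$, which meets every dense subset of $P$ belonging to $N$. Its heights are cofinal in $\delta$. By Lemma \ref{flat}(a) it has a lower bound $p^*$ which forces $\delta\notin\dot S$, and $p^*$ is $N$-generic. Since $\dot Q$ is forced to be proper, there is $\dot q^*$ such that $\langle p^*,\dot q^*\rangle\le\langle p,\dot q\rangle$ is $N$-generic.

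Let $G$ be generic for $P*\dot Q$ and contain this condition. Then $N[G]\cap\lambda=N\cap\lambda$. Choose a decreasing sequence in $R\cap N[G]$, below $r$, which meets every dense subset of $R$ belonging to $N[G]$. Its maxima are cofinal in $\delta$, and $\delta\notin S$. So its union, together with $\delta$, is an $N[G]$-generic condition. The claim is proved.

It follows that $T$ preserves the uncountable cofinality of $\lambda$. So the generic of $R$ is enumerated by an increasing continuous cofinal function $\dot c:\omega_1\to\lambda$ whose range is disjoint from $S$.

Apply (W) to $T$, to a condition with first coordinate $p_0$, and to a parameter coding all of the above. Let $\gamma=\sup(M\cap\lambda)$. Then $\gamma<\lambda$. Let $\mathcal A$ be the set of flat conditions which are first coordinates of members of $H$. By genericity, $\mathcal A$ is directed, its heights are cofinal in $\gamma$, and the first coordinate of any member of $H$ has an extension in $\mathcal A$.

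For $i<\omega_1$ let $c(i)\in M$ be the value of $\dot c(i)$ decided by $H$. Then $c$ is increasing, and by genericity it is cofinal in $\gamma$. Its range is disjoint from $\bigcup_{p\in\mathcal A}s_p$.

We check that $c$ is continuous. Let $i$ be a limit. Some condition forces that $c(i)$ has countable cofinality. Since $T$ is proper, $c(i)$ has countable cofinality in $V$, so $M\cap c(i)$ is cofinal in $c(i)$. For each $\beta\in M\cap c(i)$, genericity gives $j<i$ with $c(j)>\beta$. So $c(i)=\sup_{j<i}c(j)$.

Hence $\bigcup_{p\in\mathcal A}s_p$ is non-stationary in $\gamma$. By Lemma \ref{flat}(a), $\mathcal A$ has a lower bound $q$. Then $q\le p_0$, and $q$ forces that the second coordinates of the members of $H$ generate a filter on $\dot Q$ which meets every $\dot D_i$.
\end{proof}

\section{Restrictions on minimal spaces}

In this section a set is \emph{small} if its cardinality is less than $\lambda$. Recall that a compact scattered space is $0$-dimensional, and that its isolated points are dense.

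We make one observation first. A scattered $\lambda$-minimal space $X$ has exactly one point with no small neighborhood. Indeed, by compactness the set of such points is nonempty. An isolated point of this set has a clopen neighborhood which contains no other such point, and that neighborhood is homeomorphic to $X$. We denote the point by $e$.

\begin{prop}\label{none}
If $\lambda$ is weakly compact, or a singular strong limit cardinal, then there is no $\lambda$-exotic space.
\end{prop}

\begin{proof}
Suppose that $X$ is $\lambda$-exotic. Since $\lambda$ is a strong limit, the closure of a small set is small, and so it is an ordinal space. It follows that $X$ is scattered. For otherwise $X$ maps continuously onto $[0,1]$, and then so does the closure of some countable set. By minimality, it suffices to find in $X$ an ordinal space of cardinality $\lambda$.

{\bf Case 1} $\lambda$ is weakly compact. Let $Y=X-\{e\}$. A small open subset of $Y$ is an open subspace of an ordinal space. So it is a direct sum of spaces homeomorphic to ordinals, which need not be successors.

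We show that $Y$ too is such a direct sum. Identify the universe of $Y$ with $\lambda$, and fix a base $\{B_\alpha\mid\alpha<\lambda\}$ consisting of small sets. Each point has a small local base. So for a club of $\gamma<\lambda$, the set $\gamma$ is open in $Y$ and $\{B_\alpha\mid\alpha<\gamma\}$ is a base for it.

Consider the statement that there is a disjoint union of well orderings, with field $\lambda$, such that the direct sum of their order topologies is the topology generated by the $B_\alpha$. It is $\Sigma^1_1$ over $V_\lambda$, with the base as a predicate. If it were false, then by $\Pi^1_1$-indescribability it would be false at some inaccessible $\gamma$ in the above club. This is impossible, since $\gamma$ is a small open set.

The number of summands of $Y$ is countable. Otherwise $X$ contains a copy of $X_{\aleph_1}$, which is small and is not an ordinal space. So some summand has cardinality $\lambda$. Together with $e$, it contains a copy of $\lambda+1$.

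{\bf Case 2} $\nu=\cf(\lambda)<\lambda$. Choose an increasing sequence of regular cardinals $\theta_i>\nu$, $i<\nu$, which is cofinal in $\lambda$. The closure of a set of cardinality $\theta_i$ contains a copy $C_i$ of $\theta_i+1$. Let $x_i$ be its last point. The $x_i$ are distinct, because $C_i\cup C_j$ is an ordinal space and $\theta_i\ne\theta_j$ for $i\ne j$.

The set $H=\cl\{x_i\mid i<\nu\}$ is an ordinal space with $\nu$ isolated points. Passing to a subsequence, assume that $\Is(H)=\{x_i\mid i<\nu\}$. Choose clopen sets $U_i$ with $U_i\cap H=\{x_i\}$. Since $\theta_i>\nu$ is regular, we may replace $C_i$ by a final segment which is contained in $U_i$ and is disjoint from $U_j$ for all $j\ne i$. Then the $C_i$ are pairwise disjoint and clopen in $F=\cl(\bigcup_iC_i)$. Let $B=F-\bigcup_iC_i$.

We claim that $|B|\le\nu$. Let $y\in\Is(B)$, and let $U$ be a clopen set with $U\cap B=\{y\}$. Choose a point from each nonempty $U\cap C_i$. This gives a subset of $\bigcup_iC_i$, of cardinality $\le\nu$, with $y$ in its closure. Suppose that $B$ has at least $\nu^+$ isolated points. Let $G$ be the closure of the union of the sets chosen for $\nu^+$ of them. Then $G$ is an ordinal space in which a union of $\nu$ clopen sets has at least $\nu^+$ boundary points. But a union of $\nu$ clopen intervals of an ordinal has at most $\nu$ boundary points, since each of them is a limit of right endpoints. So $|\Is(B)|\le\nu$. Hence $B$ is an ordinal space, and $|B|\le\nu$.

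Let $\mathcal W$ be a family of at most $\nu$ clopen subsets of $X$ which separates the points of $B$. Replace each $C_i$ by a final segment which, for every $W\in\mathcal W$, is contained in $W$ or is disjoint from $W$. Let $F'$ be the closure of the union of the new $C_i$, and let $r$ map each $C_i$ to $x_i$.

Suppose that an ultrafilter on $\bigcup_iC_i$ converges to $y\in B$. Its image under $r$ is non-principal, so it converges to some $y'\in H\cap B$. No member of $\mathcal W$ separates $y$ from $y'$, so $y=y'$. Hence $F'=H\cup\bigcup_iC_i$. Extend $r$ by the identity on $H$. Then $W\cap F'=r^{-1}[W\cap H]$ for every $W\in\mathcal W\cup\{U_i\mid i<\nu\}$. These sets separate the points of $H$, so $r$ is continuous.

A non-isolated point $y$ of $H$ is the only point in its fiber. By compactness, the $r$-preimages of its neighborhoods in $H$ form a base at $y$ in $F'$. So $F'$ is homeomorphic to the ordinal obtained from a well ordering of $H$ which induces its topology, by substituting $\theta_i+1$ for each $x_i$. This ordinal has cardinality $\lambda$.
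\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
In $L$ every singular cardinal is a strong limit. So the theorem follows from Theorems \ref{main} and \ref{models}(a) and Proposition \ref{none}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $\kappa=|\Is(X)|$, and suppose that $\aleph_0<\kappa<\lambda$. By minimality, every closed subspace of cardinality $\lambda$ has exactly $\kappa$ isolated points. This has two consequences. First, a set of cardinality $<\kappa$ has a small closure. Second, by induction on $\alpha<\lambda$, $X-D_\alpha(X)$ is small and $D_\alpha(X)\cong X$. Every point other than $e$ has a small neighborhood, so its rank is less than $\lambda$.

Let $\theta=\aleph_0$ if $\cf(\kappa)>\aleph_0$, and let $\theta=\aleph_1$ otherwise. So $\theta<\kappa$ and $\theta\ne\cf(\kappa)$. Say that a set $T$ of cardinality $\theta$ \emph{converges} to $x$ if $|T-U|<\theta$ for every neighborhood $U$ of $x$. Call $x$ a \emph{$\theta$-limit} of a space if some set of $\theta$ isolated points of that space converges to $x$.

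{\bf Claim 1} There is $\rho<\lambda$ such that every $\theta$-limit of $X$, other than $e$, has rank $<\rho$.

Write $\Is(X)$ as an increasing union of sets $A_i$, $i<\cf(\kappa)$, each of cardinality $<\kappa$. Since $\theta\ne\cf(\kappa)$, every set of $\theta$ isolated points meets some $A_i$ in $\theta$ points. So all $\theta$-limits belong to the small set $\bigcup_i\cl(A_i)$. The claim follows from the regularity of $\lambda$.

{\bf Claim 2} $X$ has a $\theta$-limit other than $e$.

The closure of a set of $\theta$ isolated points is small. Since $X$ is CO, there is a small clopen set $V$ with $|\Is(V)|=\theta$. Clearly $e\notin V$. Let $x$ be isolated in the set of complete accumulation points of $\Is(V)$. Let $U\subseteq V$ be a clopen neighborhood of $x$ containing no other such point. Then $U\cap\Is(V)$ converges to $x$. The claim is proved.

Since $\theta^+<\lambda$, there is $\beta\in(\rho,\lambda)$ such that $\beta=\omega^\beta$ and $\cf(\beta)=\theta^+$. Apply Claim 2 to $D_\beta(X)\cong X$. We obtain a set of $\theta$ points of rank $\beta$ which converges to some $x\ne e$. Split this set into two sets $T,T'$ of cardinality $\theta$. For $t\in T\cup T'$ choose a clopen $U_t$ with $U_t\cap D_\beta(X)=\{t\}$, and define
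$$F=X-\bigcup_{t\in T}(U_t-\{t\}).$$
Then $F$ is closed and contains $D_\beta(X)$. The points of $T$ are isolated in $F$, so $x$ is a $\theta$-limit of $F$.

Let $t'\in T'$. For each $t\in T$ the compact set $U_t\cap U_{t'}$ is disjoint from $D_\beta(X)$, and hence from some $D_{\gamma(t)}(X)$ with $\gamma(t)<\beta$. Since $\cf(\beta)>\theta$, $\gamma=\sup_{t\in T}\gamma(t)<\beta$. So $D_\gamma(U_{t'})\subseteq F$. As $\gamma+\beta=\beta$, it follows that $\rk^F(t')=\beta$. Therefore $\rk^F(x)>\beta$.

Now map $F$ homeomorphically onto a clopen subset of $X$. The image of $x$ is a $\theta$-limit of $X$, and its rank is greater than $\rho$. It has a small neighborhood, so it is not $e$. This contradicts Claim 1.
\end{proof}

\begin{thebibliography}{VW}

\bibitem[Be]{Be} Beaudoin R. E.: The proper forcing axiom and stationary set reflection, {\it Pacific J. Math.} {\bf 149} (1991), pp.~13--24.

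\bibitem[BR]{BR} Bonnet R. and Rubin M.: A classification of CO spaces which are continuous images of compact ordered spaces, arXiv:0706.1686 (2007).

\bibitem[BS]{BS} Bonnet R. and Shelah S.: On HCO spaces. An uncountable compact $T_2$ space, different from $\aleph_1+1$, which is homeomorphic to each of its uncountable closed subspaces, {\it Israel J. Math.} {\bf 84} (1993), pp.~289--332.

\bibitem[DS]{DS} D\v zamonja M. and Shelah S.: On squares, outside guessing of clubs and $I_{<f}[\lambda]$, {\it Fund. Math.} {\bf 148} (1995), pp.~165--198.

\bibitem[EM]{EM} Eklof P. and Mekler A.: {\it Almost free modules}, revised edition, North-Holland, 2002.

\bibitem[FK]{FK} Foreman M. and Komj\'ath P.: The club guessing ideal: commentary on a theorem of Gitik and Shelah, {\it J. Math. Log.} {\bf 5} (2005), pp.~99--147.

\bibitem[GS]{GS} Gitik M. and Shelah S.: Less saturated ideals, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), pp.~1523--1530.

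\bibitem[HI]{HI} Hern\'andez-Hern\'andez F. and Ishiu T.: A perfectly normal nonrealcompact space consistent with MA$_{\aleph_1}$, {\it Topology Appl.} {\bf 143} (2004), pp.~175--188.

\bibitem[I]{I} Ishiu T.: Club guessing sequences and filters, {\it J. Symbolic Logic} {\bf 70} (2005), pp.~1037--1071.

\bibitem[J]{J} Jensen R. B.: The fine structure of the constructible hierarchy, {\it Ann. Math. Logic} {\bf 4} (1972), pp.~229--308.

\bibitem[R]{R} Roitman J.: A space homeomorphic to each uncountable closed subspace under CH, {\it Topology Appl.} {\bf 55} (1994), pp.~273--287.

\bibitem[VW]{VW} Viale M. and Wei\ss{} C.: On the consistency strength of the proper forcing axiom, {\it Adv. Math.} {\bf 228} (2011), pp.~2672--2687.

\bibitem[W]{W} Woodin W. H.: {\it The axiom of determinacy, forcing axioms, and the nonstationary ideal}, de Gruyter, 1999.

\end{thebibliography}
\end{document}
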